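\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\capa}{cap}

\title{On entire functions taking integer values on the Gaussian integers of a strip or a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least type of a transcendental entire function which maps the Gaussian integers of a region into $\Z[i]$ is determined when the region is a sector, or a strip or half-strip of rational direction containing at least two rows.
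For a horizontal half-strip with $s\geq 2$ rows it equals $s$ times Pisot's constant $0.843\ldots$\,.
For a sector it is the value of an extremal problem for subharmonic functions.
It follows that Gramain's constant $\pi/(2e)$ for the whole plane must be lowered as soon as any sector is left out.
\end{abstract}

\section{Introduction}
A transcendental entire function $f$ which takes integer values on a large set cannot grow slowly. We measure its growth by the types
\[
 \tau_k(f)=\limsup_{r\to\infty}\frac{1}{r^k}\log\max_{|z|=r}|f(z)|\qquad(k=1,2).
\]
For the set $\N=\{0,1,2,\ldots\}$ there are two classical theorems:
\begin{itemize}
 \item If $f(\N)\subset\Z$ and $\tau_1(f)<\log 2$, then $f$ is a polynomial. The function $2^z$ shows that $\log2$ is optimal. (G.P\'olya \cite{Polya}, 1915)
 \item If $f(\N)\subset\Z$ and $\tau_1(f)<0.843\ldots$, then $f$ is an exponential polynomial. (Ch.Pisot \cite{Pisot}, 1942)
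\end{itemize}

The corresponding problem for the Gaussian integers of an unbounded region goes back to S.Fukasawa (\cite{Fukasawa}, 1926). When the region is the whole plane, it has been solved:
\begin{itemize}
 \item There is $c>0$ such that $f(\Z[i])\subset\Z[i]$ and $\tau_2(f)<c$ force $f$ to be a polynomial. (A.O.Gelfond \cite{Gelfond}, 1929)
 \item Gelfond's constant can be improved considerably, but not beyond $\pi/(2e)$. (L.Gruman \cite{Gruman} and D.W.Masser \cite{Masser}, 1980)
 \item The optimal constant is $c=\pi/(2e)$. (F.Gramain \cite{Gramain}, 1981)
\end{itemize}
For proper subsets of $\Z[i]$, sufficient conditions for $f$ to be a polynomial are found in \cite{Fukasawa,Gruman,Welter}; see also the survey \cite{Wald}. To our knowledge, the optimal constant has not been determined for any proper sector, or for any strip with more than one row. We determine it here.

\begin{defn}
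Let $S\subset\C$. An entire function $f$ is \emph{integral on $S$} if $f(S)\subset\Z[i]$. We denote by $\vartheta_k(S)$ the infimum of $\tau_k(f)$ over the transcendental entire functions which are integral on $S$.
\end{defn}

Let $\capa$ denote the logarithmic capacity. For $\rho>0$, put
\[
 c_{\N}(\rho)=\capa\{e^t\mid |t|\leq\rho\},\qquad
 c_{\Z}(\rho)=\bigl(\capa\{2\cosh t\mid |t|\leq\rho\}\bigr)^{1/2},
\]
and for $I=\N,\Z$ put $\gamma_I=\sup\{\rho\mid c_I(\rho)<1\}$. The number $\gamma_{\N}=0.843\ldots$ is Pisot's constant.

\begin{thm}\label{thm:strip}
Let $\omega,\omega'$ be a basis of the lattice $\Z[i]$, let $a\in\Z[i]$, and let $s\geq2$ be an integer. For $I=\N$ or $I=\Z$, put
\[
 S=\{a+n\omega+j\omega'\mid n\in I,\ j=0,\ldots,s-1\}.
\]
Then
\[
 \vartheta_1(S)=\frac{s\gamma_I}{|\omega|}.
\]
\end{thm}

The example $2^z$ shows that the assumption $s\geq 2$ is needed.

By a sector of opening $\beta\in(0,2\pi)$ we mean a set $C=\{re^{i\varphi}\mid r>0,\ \varphi_0<\varphi<\varphi_0+\beta\}$. The sector of opening $2\pi$ is $C=\C$.

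\begin{defn}
A subharmonic function $u\not\equiv-\infty$ on $\C$ is \emph{$\tau$-admissible} for $C$ if
\[
 u(z)\leq\tau|z|^2\ \text{ on }\C,\qquad u(0)<0,\qquad \Delta u\geq2\pi\ \text{ on }C\cap\{u<0\},
\]
where $\Delta u$ is taken in the sense of distributions. We denote by $\sigma(\beta)$ the infimum of the $\tau>0$ for which such a function exists. It depends only on the opening $\beta$ of $C$.
\end{defn}

\begin{thm}\label{thm:sector}
Let $C$ be a sector of opening $\beta$, and $S=C\cap\Z[i]$. Then
\[
 \vartheta_2(S)=\sigma(\beta).
\]
Moreover, we have
\begin{itemize}
 \item $\beta/(4e)\leq\sigma(\beta)\leq\pi\beta/2$ for $0<\beta\leq\pi$.
 \item $\sigma(\beta)<\sigma(2\pi)=\pi/(2e)$ for $0<\beta<2\pi$.
\end{itemize}
\end{thm}

In both theorems, for each $\tau>\vartheta_k(S)$ we obtain continuum many functions which are integral on $S$ and satisfy $\tau_k(f)\leq\tau$. We make no assertion at the critical type, and we have no closed formula for $\sigma(\beta)$ when $\beta<2\pi$. Gelfond's problem in which the $s$ rows are replaced by $s$ successive derivatives on one row (see \cite{BZ,Wald}) is not covered.

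Below the critical type, an integral function with many zeros in $S$ vanishes identically. Siegel's lemma then gives a linear difference equation for $f$, an idea taken from Gramain \cite{Gramain}. For a sector there are such equations in two directions, which is a strong restriction (compare \cite{BG}). For a strip there is only one direction. In this case we use the fact that each row defines a $G$-function, and that the exponents of its differential equation must be rational. Two different rows turn out to impose incompatible conditions. The theory of $G$-functions was applied earlier by Zannier \cite{Zannier} to recurrences obtained from Siegel's lemma.

Interpolation on a strip is estimated in section 2, and the difference equation is studied in section 3. Section 4 treats sectors. The two theorems are deduced in section 5.

We write $D(a,r)$ for an open disc. Siegel's lemma is used in the following form: $m$ homogeneous linear equations in $n>m$ unknowns, with integer coefficients of absolute value at most $A\geq1$, have a non-zero integer solution bounded by $(nA)^{m/(n-m)}$. An equation over $\Z[i]$ counts as two equations.

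\section{Estimation for interpolation on a strip}
In sections 2 and 3, let $s\geq2$, $\alpha\in\Q(i)\setminus\R$, and
\begin{equation}\label{eq:S}
 S=\{n+j\alpha\mid n\in I,\ 0\leq j<s\},\qquad \|f\|_\tau=\sup_{z\in\C}|f(z)|e^{-\tau|z|}.
\end{equation}
We abbreviate $c_I,\gamma_I$ to $c,\gamma$. Enumerate $I$ as $(n_k)_{k\geq0}=(0,1,2,\ldots)$ or $(0,1,-1,2,-2,\ldots)$. If $n_k=sn+j$ with $0\leq j<s$, put $z_k=n+j\alpha$. This enumerates $S$, and $z_k-n_k/s$ is bounded.

\begin{lem}\label{lem:gamma}
We have $0<\gamma\leq1$. Moreover, $c(\rho)<1$ for $\rho<\gamma$, and $c(\rho)>1$ for $\rho>\gamma$.
\end{lem}
\begin{proof}
Let $E_\rho$ be the compact set in the definition of $c(\rho)$. If $\rho<\rho'$, then $E_\rho$ lies in the interior of $E_{\rho'}$, so $(1+\varepsilon)E_\rho\subset E_{\rho'}$ for some $\varepsilon>0$. Hence $c$ is strictly increasing, and clearly $c(\rho)\to0$ as $\rho\to0$.

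The maps $v\mapsto e^v$ and $v\mapsto2\cosh\sqrt v$ are injective on the unit disc and have derivative $1$ at $0$. Thus the area of $E_1$ is at least $\pi$. Since a compact set $E$ has area at most $\pi(\capa E)^2$ (see \cite[Chapter 5]{Ransford}), we get $c(1)\geq1$.
\end{proof}

Put
\[
 \mu_M(\rho)=\min_{b_0,\ldots,b_{M-1}\in\C}\ \max_{|t|\leq\rho}\Bigl|e^{n_Mt}+\sum_{k<M}b_ke^{n_kt}\Bigr|.
\]

\begin{lem}\label{lem:mu}
We have $\lim_{M\to\infty}\mu_M(\rho)^{1/M}=c(\rho)$.
\end{lem}
\begin{proof}
Let $T_m$ be the monic polynomial of degree $m$ with the least maximum on $E_\rho$. This maximum is at least $(\capa E_\rho)^m$, and its $m$-th root tends to $\capa E_\rho$ (see \cite[Chapter 5]{Ransford}). This proves the case $I=\N$.

Let $I=\Z$, $M\geq1$, $m=|n_M|=\lceil M/2\rceil$ and $y=2\cosh t$. The function $\frac12\bigl(T_m(y)\pm2\sinh t\cdot T_{m-1}(y)\bigr)$ is the sum of $e^{\pm mt}$ and a combination of the $e^{kt}$ with $|k|<m$. This gives the upper bound.

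Conversely, let $G$ be any function in the definition of $\mu_M$, and let $b$ be its coefficient of $e^{-n_Mt}$. One of $|1+b|$, $|1-b|$ is at least $1$. In the first case $G(t)+G(-t)$ is a polynomial in $y$ of degree $m$ with leading coefficient $1+b$. In the second case $(G(t)-G(-t))^2$ is a polynomial in $y$ of degree $2m$ with leading coefficient $(1-b)^2$. In both cases $2\max|G|\geq(\capa E_\rho)^m$.
\end{proof}

Define
\begin{align*}
 e_M(\tau)&=\sup\{|g(z_M)|\mid \|g\|_\tau\leq1,\ g(z_k)=0\ (k<M)\},\\
 e_M^*(\rho)&=\sup\{|H(n_M)|\mid \|H\|_\rho\leq1,\ H(n_k)=0\ (k<M)\},
\end{align*}
where $g$ and $H$ run over entire functions.

\begin{lem}\label{lem:dual}
For $0<\rho<\rho'$, we have $\mu_M(\rho)\leq e_M^*(\rho)\leq\dfrac{\rho'}{\rho'-\rho}\,\mu_M(\rho')$.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem, there is a complex measure $\nu$ of norm $1$ on $|t|\leq\rho$ such that $H(z)=\int e^{zt}d\nu(t)$ vanishes at $n_0,\ldots,n_{M-1}$ and $H(n_M)=\mu_M(\rho)$. This gives the first inequality.

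If $\|H\|_\rho\leq1$, the Borel transform $\widehat H$ of $H$ satisfies $|\widehat H(t)|\leq1/(|t|-\rho)$ for $|t|>\rho$, and
\[
 H(n_M)+\sum_{k<M}b_kH(n_k)=\frac1{2\pi i}\int_{|t|=\rho'}\Bigl(e^{n_Mt}+\sum_{k<M}b_ke^{n_kt}\Bigr)\widehat H(t)\,dt.
\]
This gives the second inequality.
\end{proof}

\begin{lem}\label{lem:transfer}
For fixed $\tau>0$, we have $\log e_M(\tau)=\log e_M^*(\tau/s)+O(\log M)$ as $M\to\infty$.
\end{lem}
\begin{proof}
Put $w_k=z_M+(n_k-n_M)/s$ for $k\leq M$. Then $w_M=z_M$, and $|w_k-z_k|\leq B$ with $B$ independent of $k$ and $M$. Choose $d>0$, independent of $M$, such that the mutual distances of the $z_k$, and those of the $w_k$, are at least $2d$. Let
\[
 R(z)=\prod_{k<M}\frac{z-w_k}{z-z_k}.
\]
A disc of radius $x\geq d$ contains $O(x)$ of the points $z_k$. Hence, if $|z-z_k|\geq d$ for all $k<M$, then
\[
 \log|R(z)|\leq\sum_{k<M}\frac{B}{|z-z_k|}=O(\log M)
\]
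uniformly in $z$. The same holds for $1/R$, with $w_k$ in place of $z_k$. In particular, $\log|R(z_M)|=O(\log M)$.

The map $g\mapsto gR$ is a bijection from the entire functions vanishing at $z_0,\ldots,z_{M-1}$ onto those vanishing at $w_0,\ldots,w_{M-1}$. By the above estimate and the maximum principle in the discs $D(z_k,d)$ and $D(w_k,d)$, this map and its inverse increase $\|\cdot\|_\tau$ by a factor at most $M^{O(1)}$. Finally put $H(\zeta)=(gR)(z_M+(\zeta-n_M)/s)$. Since $z_M-n_M/s$ is bounded, $\|H\|_{\tau/s}$ and $\|gR\|_\tau$ agree up to bounded factors.
\end{proof}

We say that $g$ \emph{vanishes on row $j$} if $g(n+j\alpha)=0$ for all large $n\in\N$.

\begin{lem}\label{lem:carleman}
If an entire function $g\neq0$ vanishes on $m$ rows, then $\tau_1(g)\geq\pi m$.
\end{lem}
\begin{proof}
Let $\tau_1(g)<\tau<\infty$. Carleman's formula (see \cite[Chapter 1]{Boas}) for the zeros $w$ of $g$ in the right half-plane gives
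\[
 \sum_{1<|w|<R}\Bigl(\frac1{|w|}-\frac{|w|}{R^2}\Bigr)\cos(\arg w)
 \leq\frac1{2\pi}\int_1^R\Bigl(\frac1{y^2}-\frac1{R^2}\Bigr)\log|g(iy)g(-iy)|\,dy+O(1).
\]
The left side is at least $m\log R-O(1)$, and the right side is at most $(\tau/\pi)\log R+O(1)$.
\end{proof}

\begin{prop}\label{prop:unique1}
Let $0<\tau<s\gamma$. There are $\delta>0$ and $M_0$ with the following property. If $M\geq M_0$, $g$ is integral on $S$, $g(z_k)=0$ for $k<M$, and $\|g\|_\tau\leq e^{\delta M}$, then $g=0$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:gamma}--\ref{lem:transfer}, there are $\delta>0$ and $M_0$ such that $e_M(\tau)<e^{-\delta M}$ for $M\geq M_0$. Then $|g(z_M)|<1$, so $g(z_M)=0$. By induction $g$ vanishes on $S$. Since $\tau<s$, Lemma~\ref{lem:carleman} gives $g=0$.
\end{proof}

\begin{prop}\label{prop:exist1}
Let $\tau>s\gamma$. There are continuum many entire functions $f$ which are integral on $S$ and satisfy $\tau_1(f)\leq\tau$.
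\end{prop}
\begin{proof}
By Lemmas \ref{lem:gamma}--\ref{lem:transfer}, we have $\liminf e_M(\tau)^{1/M}>1$. Hence there are entire functions $g_M$ with $g_M(z_M)=1$, $g_M(z_k)=0$ for $k<M$, and $\sum_M\|g_M\|_\tau<\infty$. Let $\eta\colon S\to\{0,1\}$ be arbitrary. We can choose $b_0,b_1,\ldots$ successively, with $|b_M|\leq2$, so that $f=\sum b_Mg_M$ satisfies $f(z_M)\in\eta(z_M)+2\Z[i]$ for all $M$. Different $\eta$ give different $f$.
\end{proof}

\section{The difference equation}
In this section $f$ is integral on the set (\ref{eq:S}), and $\tau_1(f)<s\gamma$. Let $K=\Q(i)$ and $(Tg)(z)=g(z+1)$. Let $\D$ be the ring of operators
\begin{equation}\label{eq:L}
 L=\sum_{k=0}^{N}p_k(z)T^k\qquad(p_k\in K[z]).
\end{equation}
We call $\max_k\deg p_k$ the \emph{degree} of $L$.

\subsection{Construction of the equation}
\begin{prop}\label{prop:rec}
There is a non-zero $L\in\D$ with $Lf=0$.
\end{prop}
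\begin{proof}
Choose $\tau>0$ with $\tau_1(f)<\tau<s\gamma$, and let $\delta$ be as in Proposition~\ref{prop:unique1}. Fix positive integers $q,\lambda,E$ with $q\alpha\in\Z[i]$, $\lambda>2\tau/\delta$ and $E>20\tau/\delta$. For large $N$, put $M=\lambda N$ and consider the $(E+2)M$ functions
\[
 (qz)^lf(z+k)\qquad(0\leq l<\lambda(E+2),\ 0\leq k<N).
\]
They are integral on $S$, and their norms $\|\cdot\|_\tau$ are $O(e^{\tau N})=O(e^{\delta M/2})$. Their values at $z_0,\ldots,z_{M-1}$ are $O(e^{\tau N+\tau M/s})$, hence at most $e^{2\tau M}$ in absolute value.

By Siegel's lemma, a non-trivial integer combination $g$ of them vanishes at $z_0,\ldots,z_{M-1}$ and has coefficients bounded by $((E+2)Me^{2\tau M})^{2/E}\leq e^{\delta M/4}$. For large $N$ we have $\|g\|_\tau\leq e^{\delta M}$, and therefore $g=0$.
\end{proof}

Let $V=\D f$. Each $g\in V$ satisfies $\tau_1(g)<s$, and has a non-zero integer multiple which is integral on $S$. Let $r(g)$ be the least degree of a non-zero $L\in\D$ with $Lg=0$.

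\begin{lem}\label{lem:rank}
For $g\in V$ and $L'\in\D$, we have $r(L'g)\leq r(g)<\infty$.
\end{lem}
\begin{proof}
For $b\in K[T]$ we have
\begin{equation}\label{eq:comm}
 z\,b(T)=b(T)z-Tb'(T).
\end{equation}
So the operators of degree at most $r$ are the sums $\sum_{l\leq r}b_l(T)z^l$.

Suppose that $r=r(g)$ is finite. Let $W$ be the set of $h\in V$ such that $b(T)h\in\sum_{l<r}K[T]z^lg$ for some non-zero $b\in K[T]$. This is a $K[T]$-module of rank at most $r$, and it contains $g,zg,\ldots,z^rg$. Multiplying a relation $b(T)h=\sum_{l<r}b_l(T)z^lg$ by $z$ and using (\ref{eq:comm}), we see that $zW\subset W$. Thus $h=L'g$ lies in $W$, and $h,zh,\ldots,z^rh$ are dependent over $K[T]$. This means $r(h)\leq r$. Finiteness on all of $V$ now follows from Proposition~\ref{prop:rec}.
\end{proof}

\subsection{Reduction to constant coefficients}
Let $\Lambda\neq0$ be a differential operator over $K(x)$. For an indeterminate $e$ we can write $\Lambda x^e=P(e)x^{e+\nu}+(\text{higher terms})$ with $P\neq0$. The polynomial $P$ is the \emph{indicial polynomial} of $\Lambda$ at $0$. Its degree is at most the order of $\Lambda$, with equality exactly when $0$ is an ordinary or a regular singular point.

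By theorems of the Chudnovskys \cite{Chud} and Katz \cite{Katz}, the minimal operator of a $G$-function is Fuchsian with rational exponents (see \cite[\S3]{Andre}). We need the following special case.

\begin{thm}\label{thm:G}
Let $\Phi=\sum_{n\geq0} a_nx^n\neq0$, where $a_n\in\Z[i]$ and $|a_n|\leq B^{n+1}$ for some $B$. Assume that $\Phi$ is annihilated by a non-zero differential operator over $K(x)$, and let $\Lambda$ be one of least order. Then the degree of the indicial polynomial of $\Lambda$ at $0$ equals the order of $\Lambda$, and all its roots are rational.
\end{thm}

\begin{prop}\label{prop:const}
We have $r(f)=0$.
\end{prop}
\begin{proof}
Assume the contrary, and let $r$ be the least positive value of $r(\cdot)$ on $V$. Among the $g\in V$ with $r(g)=r$, choose one which vanishes on as many of the rows $0,\ldots,s-1$ as possible. Then $g\neq0$. Let $Lg=0$, where $L$ is as in (\ref{eq:L}), has degree $r$, and $p_N\neq0$.

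By Lemma~\ref{lem:carleman}, $g$ vanishes on fewer than $s/\pi$ rows. Since $s-s/\pi>1$, there are at least two rows on which $g$ does not vanish. Let $j$ be one of them. We claim:
\begin{equation}\label{eq:claim}
 \text{if $0\neq L'\in\D$ has degree $<r$, then $L'g$ does not vanish on row $j$.}
\end{equation}
Indeed, otherwise $L'g$ vanishes on more rows than $g$, so $r(L'g)\neq r$. By Lemma~\ref{lem:rank} and the choice of $r$, we get $r(L'g)=0$. Thus $b(T)L'g=0$ for some non-zero $b\in K[T]$. The operator $b(T)L'$ is non-zero and has degree $<r$, which contradicts $r(g)=r$.

Put $\theta=x\,d/dx$ and
\[
 \Phi(x)=\sum_{n\geq0}g(n+j\alpha)x^n,\qquad L_j=\sum_kp_k(\theta+j\alpha)\circ x^{-k}.
\]
Define $L'_j$ in the same way for any $L'\in\D$. The order of $L'_j$ is the degree of $L'$. For $n\geq0$, the coefficient of $x^n$ in $L'_j\Phi$ is $(L'g)(n+j\alpha)$. Hence $L'_j\Phi$ is a Laurent polynomial if and only if $L'g$ vanishes on row $j$. In particular $L_j\Phi\in K(x)$.

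Conversely, suppose that a non-zero differential operator over $K(x)$ sends $\Phi$ into $K(x)$. After multiplication on the left by a suitable non-zero element of $K(x)$, it belongs to $K[x^{-1}][\theta]$ and sends $\Phi$ to a Laurent polynomial. It is then of the form $L'_j$, so its order is at least $r$ by (\ref{eq:claim}).

Theorem~\ref{thm:G} applies to an integer multiple of $\Phi$. Let $\Lambda$ be its minimal operator, and write $\Lambda=AL_j+A'$ with $A'$ of order $<r$. Then $A'\Phi=-A(L_j\Phi)\in K(x)$, so $A'=0$. The indicial polynomial of $\Lambda=AL_j$ is the product of that of $L_j$ and a translate of that of $A$. Therefore the indicial polynomial of $L_j$ has degree $r$ and rational roots.

This polynomial is $p_N(e-N+j\alpha)$. Thus $p_N$ has degree $r\geq1$, and all its roots lie in $j\alpha+\Q$. This holds for two different values of $j$, which is impossible because $\alpha\notin\Q$.
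\end{proof}

\subsection{Lemmas concerning exponential polynomials}
We use the Gelfond--Schneider theorem: if $\alpha$ is algebraic and irrational, and $e^\lambda$ and $e^{\alpha\lambda}$ are both algebraic, then $\lambda=0$.

\begin{lem}\label{lem:exp}
Let $b\neq0$ be algebraic. Let $F(z)=\sum_\lambda P_\lambda(z)e^{\lambda z}$, where $P_\lambda\in\C[z]$ and $\lambda$ runs over the solutions of $e^\lambda=b$ with $|\lambda|<s$. If all values of $F$ on $S$ are algebraic, then $F$ is a polynomial.
\end{lem}
\begin{proof}
We may assume $F\neq0$, and use induction on $d=\max\deg P_\lambda$. Let $\lambda_1,\ldots,\lambda_m$ be those $\lambda$ with $\deg P_\lambda=d$, and let $c_1,\ldots,c_m$ be the leading coefficients. The $\lambda_l$ differ by multiples of $2\pi i$, so $m<1+s/\pi$. This implies $2m\leq s$: we have $m=1$ for $s=2,3$, we have $m\leq2$ for $s=4,5$, and $1+s/\pi<s/2$ for $s\geq6$.

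The function $(b^{-1}T-1)^dF/d!=\sum_lc_le^{\lambda_lz}$ has algebraic values on $S$. Put $x_l=e^{\alpha\lambda_l}$. Then the numbers
\[
 y_j=\sum_{l=1}^mc_lx_l^j\qquad(0\leq j<2m)
\]
are algebraic. The $x_l$ are distinct because $\alpha\notin\R$, so the matrix $(y_{j+k})_{0\leq j,k<m}$ is invertible. If $\prod_l(X-x_l)=X^m+\sum_{k<m}a_kX^k$, then $\sum_{k<m}a_ky_{j+k}=-y_{j+m}$ for $0\leq j<m$. Hence the $a_k$, and with them the $x_l$, are algebraic.

By the Gelfond--Schneider theorem, $m=1$ and $\lambda_1=0$. Also $c_1=y_0$ is algebraic. Now $F-c_1z^d$ is zero or satisfies the induction hypothesis.
\end{proof}

\begin{prop}\label{prop:poly1}
The function $f$ is a polynomial.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:const}, $Q(T)f=0$ for some non-zero $Q\in K[T]$. Let $\widehat f$ be the Borel transform of $f$. Then $\int_{|t|=s}e^{zt}Q(e^t)\widehat f(t)\,dt=0$ for all $z$, so $Q(e^t)\widehat f(t)$ extends to an entire function. Thus $\widehat f$ is meromorphic on the Riemann sphere, hence rational. It follows that $f=\sum_\lambda P_\lambda(z)e^{\lambda z}$, where $|\lambda|<s$ and $Q(e^\lambda)=0$.

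Let $f_b$ be the sum of the terms with $e^\lambda=b$. It is annihilated by a power of $T-b$. By B\'ezout's identity, $f_b=Q_b(T)f$ for a polynomial $Q_b$ with algebraic coefficients. So Lemma~\ref{lem:exp} applies to each $f_b$.
\end{proof}

\section{Estimation for a sector}
In this section $C$ is a sector of opening $\beta$, and
\[
 S=C\cap\Z[i],\qquad\|f\|_\tau=\sup_{z\in\C}|f(z)|e^{-\tau|z|^2}.
\]
There is a sector $C'$ with $C+C'\subset C$. Indeed, take $C'=C$ if $\beta\leq\pi$ or $\beta=2\pi$, and $C'=-(\C\setminus\overline C)$ otherwise. For a function $u$ and $t>0$, put $u_t(z)=t^2u(z/t)$. If $u$ is $\tau$-admissible, then so is $u_t$.

\subsection{Functions of type less than $\sigma(\beta)$}
We use the following compactness theorem (\cite[Theorem 4.1.9]{H1}). Let $v_n$ be subharmonic on $\C$ and locally uniformly bounded above, with $\max_{|z|\leq1}v_n\geq0$. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $v\not\equiv-\infty$, and along it $\limsup\max_Ev_n\leq\max_Ev$ for every compact set $E$.

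\begin{lem}\label{lem:unique2}
Let $0<\tau<\sigma(\beta)$ and $R_n\to\infty$. Let $g_n$ be integral on $S$ and vanish on $S\cap D(0,R_n)$, and assume $\log\|g_n\|_\tau\leq o(R_n^2)$. Then $g_n=0$ for all large $n$.
\end{lem}
\begin{proof}
Otherwise we may assume that every $g_n$ is non-zero. By increasing $R_n$, we may also assume $\max_{|z|\leq R_n}|g_n|\geq1$. Indeed, if $g_n$ does not vanish on all of $S$, replace $R_n$ by the least modulus of a point of $S$ where $g_n\neq0$. If $g_n$ vanishes on $S$, it is unbounded and any large radius will do.

A subsequence of $v_n(z)=R_n^{-2}\log|g_n(R_nz)|$ converges to a subharmonic function $u\not\equiv-\infty$ with $u\leq\tau|z|^2$. The measure $\Delta v_n$ has mass at least $2\pi R_n^{-2}$ at $w/R_n$ for each zero $w$ of $g_n$. Hence $\Delta u\geq2\pi$ on $C\cap D(0,1)$.

Let $E$ be a compact subset of $C\cap\{u<0\}$. For large $n$ we have $v_n<0$ on $E$, so $g_n$ vanishes at all Gaussian integers of $R_nE$. Hence $\Delta u\geq2\pi$ on $C\cap\{u<0\}$ as well.

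If $u(0)<0$, then $u$ is $\tau$-admissible. If $u(0)=0$, then along some sequence $t\to\infty$ the functions $u_t$ converge to a subharmonic function $v\not\equiv-\infty$. It satisfies $v\leq\tau|z|^2$, and $\Delta v\geq2\pi$ on all of $C$, so $v-1$ is $\tau$-admissible. Both cases contradict $\tau<\sigma(\beta)$.
\end{proof}

\begin{lem}\label{lem:dep}
Let $0<\tau<\sigma(\beta)$. Let $f_0,f_1,\ldots$ be integral on $S$, and assume $\log\|f_k\|_\tau\leq B(1+k^3)$ for some $B$. Then the $f_k$ are linearly dependent over $\Z[z]$.
\end{lem}
\begin{proof}
Fix $\tau'\in(\tau,\sigma(\beta))$. For large $R$, consider the functions $z^lf_k(z)$ with $0\leq l\leq R^{7/4}$ and $0\leq k\leq R^{1/2}$. There are at least $R^{9/4}$ of them, and their norms $\|\cdot\|_{\tau'}$ are at most $\exp(O(R^{7/4}\log R))$.

Vanishing on $S\cap D(0,R)$ imposes $O(R^2)$ equations, with coefficients bounded by $\exp(O(R^2))$. Siegel's lemma gives a non-trivial integer combination which satisfies them and has coefficients bounded by $\exp(O(R^{7/4}))$. By Lemma~\ref{lem:unique2}, it is zero for large $R$.
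\end{proof}

\begin{prop}\label{prop:poly2}
If $f$ is integral on $S$ and $\tau_2(f)<\sigma(\beta)$, then $f$ is a polynomial.
\end{prop}
\begin{proof}
Assume $f\neq0$, and fix $\tau\in(\tau_2(f),\sigma(\beta))$. Choose $\omega_1,\omega_2\in C'\cap\Z[i]$ linearly independent over $\R$. For $\omega=\omega_1,\omega_2$, the functions $f_k(z)=f(z+k\omega)$ are integral on $S$, and $\log\|f_k\|_\tau\leq O(1+k^2)$. By Lemma~\ref{lem:dep} and a translation of the variable, for each of the two $\omega$ we get an equation
\[
 \sum_{k=0}^Np_k(z)f(z+k\omega)=0,\qquad p_k\in\C[z],\quad p_0p_N\neq0,\quad N\geq1.
\]

Tile the plane by the cells of a translate of the lattice $\Z\omega_1+\Z\omega_2$, and let $\Gamma$ be the union of their boundaries. Choose the translate so that $\Gamma$ contains no zero of the coefficients $p_0,p_N$ of either equation. These coefficients are then bounded away from $0$ on $\Gamma$.

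Let $z\in\Gamma$ with $|z|\geq2$. Starting from the values of $f$ on a fixed bounded part of $\Gamma$, we compute $f(z)$ by using the first equation $O(|z|)$ times and then the second equation $O(|z|)$ times. All points involved lie on $\Gamma$ and have modulus $O(|z|)$, so each step multiplies the bound by at most $|z|^{O(1)}$. Thus $\log|f(z)|\leq O(|z|\log|z|)$ on $\Gamma$. The maximum principle in each cell gives $\log|f(z)|\leq O(1+|z|^{4/3})$ on $\C$.

It follows that $\log\|f^k\|_\tau\leq O(1+k^3)$. By Lemma~\ref{lem:dep} with $f_k=f^k$, the function $f$ is algebraic over $\C(z)$. Being entire, it is a polynomial.
\end{proof}

\subsection{Construction of integral functions}
Let $u$ be $\tau$-admissible, and let $\varepsilon>0$. Fix $\rho\geq1$ with $2\pi((1+1/\rho)^2-1)\leq4\varepsilon$, and put
\[
 S'=\{w\in\Z[i]\mid\overline{D(w,\rho)}\subset C\},\qquad U_t(w)=\max_{|z-w|\leq\rho}u_t(z).
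\]
The maximum of $u$ on a closed disc is finite, and is a convex function of the logarithm of the radius. Since it is also monotone under inclusion, it depends continuously on the centre and the radius. Hence $U_t(w)$ is continuous in $t>0$. As $u$ is upper semicontinuous and $u(0)<0$, we have $U_t(w)\to-\infty$ as $t\to\infty$.

The weight in the next proof is of the kind used by Berndtsson and Ortega-Cerd\`a \cite{BO}.

\begin{lem}\label{lem:peak}
There is a constant $B$ with the following property. Let $t>0$ and $w\in\Z[i]$ satisfy $U_t(w)\geq-1$, and put $Z=\{a\in S'\mid U_t(a)<0,\ a\neq w\}$. Then there is an entire function $g$ such that
\[
 g(w)=1,\qquad g|_Z=0,\qquad\|g\|_{\tau+3\varepsilon}\leq Be^{-\varepsilon|w|^2/4}.
\]
\end{lem}
\begin{proof}
All implied constants are independent of $t$ and $w$. Fix $r>\rho$ so large that $\kappa=\bigl(\frac{r+\rho}{r-\rho}\bigr)^2-1$ satisfies $\kappa\tau\leq\varepsilon/4$.

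Let $v$ be the Poisson modification of $u_t$ in $D(w,r)$. It is subharmonic, harmonic in $D(w,r)$, and $u_t\leq v\leq\tau(|z|+2r)^2$. Put $A=\tau(|w|+r)^2$. The function $A-v$ is non-negative in $D(w,r)$, and is at most $A+1$ at some point of $\overline{D(w,\rho)}$. By Harnack's inequality,
\begin{equation}\label{eq:harnack}
 v\geq-\kappa(A+1)-1\qquad\text{on }D(w,\rho).
\end{equation}

Put $k(z)=\log(|z|/\rho)+(1-|z|^2/\rho^2)/2$ for $|z|\leq\rho$, and $k(z)=0$ otherwise. Then $k\leq0$ and $\Delta k=2\pi\delta_0-2\rho^{-2}\mathbf 1_{D(0,\rho)}$. Let $Z'=\{a\in Z\mid|a-w|>r+\rho\}$ and
\[
 \phi(z)=v(z)+\sum_{a\in Z'}k(z-a)+\varepsilon|z|^2.
\]
On the discs $D(a,\rho)$ with $a\in Z'$, we have $\Delta v=\Delta u_t\geq2\pi$. Each point lies in at most $\pi(\rho+1)^2$ of these discs. By the choice of $\rho$, the function $\phi$ is subharmonic. Moreover $\phi\leq\tau(|z|+2r)^2+\varepsilon|z|^2$ on $\C$, and (\ref{eq:harnack}) gives $\phi\geq\varepsilon|w|^2/2-O(1)$ on $D(w,1/2)$.

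Let $\chi$ be the translate by $w$ of a fixed smooth function which has support in $D(0,1/2)$ and equals $1$ on $D(0,1/4)$. Put $\psi=\bar\partial\chi/(z-w)$. H\"ormander's theorem for subharmonic weights (\cite[Theorem 4.4.2]{H2}) gives a solution of $\bar\partial h=\psi$ with
\[
 \int_{\C}\frac{|h|^2e^{-2\phi}}{(1+|z|^2)^2}\leq\int_{\C}|\psi|^2e^{-2\phi}=O(e^{-\varepsilon|w|^2}).
\]
The function $g_0=\chi-(z-w)h$ is entire, and $g_0(w)=1$. Near $a\in Z'$ the function $h$ is holomorphic and $e^{-2\phi}$ is not integrable, so $g_0(a)=0$. The upper bound for $\phi$ gives
\[
 \int_{\C}|g_0|^2e^{-2(\tau+2\varepsilon)|z|^2}=O\bigl((1+|w|)^2e^{-\varepsilon|w|^2}\bigr).
\]
By the mean value inequality on discs of radius $1$,
\[
 |g_0(z)|=O\bigl((1+|w|)e^{-\varepsilon|w|^2/2}e^{(\tau+2\varepsilon)(|z|+1)^2}\bigr).
\]
The number of points of $Z\setminus Z'$ is bounded. Therefore $g(z)=g_0(z)\prod_{a\in Z\setminus Z'}\frac{z-a}{w-a}$ has the required properties.
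\end{proof}

\begin{prop}\label{prop:exist2}
There are continuum many entire functions $f$ which are integral on $S$ and satisfy $\tau_2(f)\leq\tau+3\varepsilon$.
\end{prop}
\begin{proof}
Choose $a\in\Z[i]$ with $\overline{D(a,\rho)}\subset C'$. Then $S+a\subset S'$. Since translation does not change $\tau_2$, it is enough to construct functions which are integral on $S'$. Let
\[
 X=\{w\in S'\mid U_t(w)\geq-1\text{ for some }t>0\}.
\]

Suppose first that $X$ is finite. The function $u$ is not constant, so it is unbounded above. Hence $U_1(w)\geq0$ for some $w\in\Z[i]$. Lemma~\ref{lem:peak} gives a non-zero function which vanishes on $S'\setminus(X\cup\{w\})$. Its product with a suitable non-zero polynomial vanishes on $S'$, and the complex multiples of this product are as required.

Suppose now that $X$ is infinite. Let $\eta\colon S'\to\{0,1\}$ vanish outside $X$. We claim that for each finite $F\subset S'$ there is an entire function $f_F$ with
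\[
 f_F(w)\in\eta(w)+2\Z[i]\quad(w\in F),\qquad\|f_F\|_{\tau+3\varepsilon}\leq2B\sum_{w\in F}e^{-\varepsilon|w|^2/4}.
\]
We use induction on $|F|$. If $F\cap X=\emptyset$, take $f_F=0$. Otherwise, by the intermediate value theorem, $\max_{w\in F}U_t(w)=-1$ for some $t$. Let $w$ attain this maximum, and let $g$ be given by Lemma~\ref{lem:peak}. Then $g$ vanishes on $F\setminus\{w\}$, and we can take $f_F=f_{F\setminus\{w\}}+bg$ with $|b|\leq2$. This proves the claim.

The norms of the $f_F$ are bounded. Let $F$ increase to $S'$. By Montel's theorem, a subsequence converges to a function $f$ with $\|f\|_{\tau+3\varepsilon}<\infty$ and $f(w)\in\eta(w)+2\Z[i]$ on $S'$. Different $\eta$ give different $f$.
\end{proof}

\subsection{Lemmas concerning $\sigma(\beta)$}
We denote the Green function of $D(0,\sqrt e)$ by
\[
 G(z,w)=\frac12\log\Bigl(1+\frac{(e-|z|^2)(e-|w|^2)}{e|z-w|^2}\Bigr).
\]

\begin{lem}\label{lem:lower}
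If $\beta\leq\pi$ or $\beta=2\pi$, then $\sigma(\beta)\geq\beta/(4e)$.
\end{lem}
\begin{proof}
Let $u$ be $\tau$-admissible. If $u<0$ on all of $C$, then the mean of $u$ on $|z|=r$ is at least $\beta r^2/4-O(1)$ as $r\to\infty$, so $\tau\geq\beta/4$.

Otherwise, after replacing $u$ by some $u_t$, we may assume that $u<0$ on $C\cap D(0,1)$ and that $u(z_0)\geq0$ for some $z_0\in\overline C$ with $|z_0|=1$. On a circle $|w|=r<1$, the function $G(z_0,w)$ has mean $1/2$, and it decreases with the angle between $w$ and $z_0$. For $\beta\leq\pi$, the part of this circle in $C$ consists of at most two arcs which start at the argument of $z_0$ and have angles at most $\pi$. So the mean of $G(z_0,w)$ on this part is at least $1/2$. This also holds for $\beta=2\pi$. The Poisson--Jensen formula now gives
\[
 0\leq u(z_0)\leq\tau e-\int_{C\cap D(0,1)}G(z_0,w)\,dA(w)\leq\tau e-\frac\beta4,
\]
where $dA$ is the area measure.
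\end{proof}

\begin{lem}\label{lem:upper}
We have $\sigma(\beta)\leq\pi\beta/2$ and $\sigma(\beta)\leq\pi/(2e)$. The second inequality is strict if $\beta<2\pi$.
\end{lem}
\begin{proof}
The function $|\operatorname{Im}z^2|$ is subharmonic, and its Laplacian on the positive real axis is $4x\,dx$. Hence
\[
 -1+\frac\pi2\int_{\varphi_0}^{\varphi_0+\beta}|\operatorname{Im}(z^2e^{-2i\varphi})|\,d\varphi
\]
has Laplacian at least $2\pi$ on $C$, and is $(\pi\beta/2)$-admissible.

Put $\tau_0=\pi/(2e)$. Let $p(z)=\frac\pi2(|z|^2-1)$ for $|z|\leq1$, and $p(z)=\pi\log|z|$ for $|z|\geq1$. Then $\Delta p=2\pi\mathbf 1_{D(0,1)}$ and $p\leq\tau_0|z|^2$, so $p$ is $\tau_0$-admissible.

Let $\beta<2\pi$, and choose a closed disc $E\subset D(0,1)\setminus\overline C$. Put $v(z)=\int_EG(z,w)\,dA(w)$ for $|z|<\sqrt e$, and $v(z)=0$ otherwise. Then $\Delta v\geq-2\pi\mathbf 1_E$, and $m=\min_{|z|\leq5/4}v$ is positive. For small $\varepsilon>0$, the function $u=p+\varepsilon(v-m)$ is subharmonic. It satisfies $u(0)<0$, $u\geq0$ for $|z|\geq1$, and $\Delta u=2\pi$ on $C\cap D(0,1)$.

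In $D(0,\sqrt e)$ we have $v=O(\sqrt e-|z|)$, while $\tau_0|z|^2-p$ is at least a positive multiple of $(\sqrt e-|z|)^2$. Therefore, on all of $\C$,
\[
 u\leq\tau_0|z|^2+O(\varepsilon^2)-m\varepsilon\leq\tau_0|z|^2-m\varepsilon/2.
\]
Since $u$ has logarithmic growth, $u\leq\tau|z|^2$ for some $\tau<\tau_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:strip} and \ref{thm:sector}}
A polynomial which is integral on an infinite subset of $\Q(i)$ has coefficients in $\Q(i)$. Hence all but countably many of the functions in Propositions \ref{prop:exist1} and \ref{prop:exist2} are transcendental.

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Put $\alpha=\omega'/\omega\in\Q(i)\setminus\R$ and $F(z)=f(a+\omega z)$. Then $f$ is integral on $S$ if and only if $F$ is integral on the set (\ref{eq:S}), and $\tau_1(F)=|\omega|\tau_1(f)$. Proposition~\ref{prop:poly1} gives $\vartheta_1(S)\geq s\gamma_I/|\omega|$, and Proposition~\ref{prop:exist1} gives the opposite inequality.
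\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Proposition~\ref{prop:poly2} gives $\vartheta_2(S)\geq\sigma(\beta)$. In Proposition~\ref{prop:exist2} we can take $\tau+3\varepsilon$ arbitrarily close to $\sigma(\beta)$, which gives the opposite inequality. The remaining assertions follow from Lemmas \ref{lem:lower} and \ref{lem:upper}.
\end{proof}

Table~\ref{table} lists the thresholds for some simple regions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}\hline
$S$&$k$&$\vartheta_k(S)$\\\hline
$\N+\{0,i\}$&1&$2\gamma_{\N}=1.68\ldots$\\\hline
$\N+\{0,i,2i\}$&1&$3\gamma_{\N}=2.5\ldots$\\\hline
a quadrant of $\Z[i]$&2&$\sigma(\pi/2)\in[\pi/(8e),\pi/(2e))$\\\hline
a half-plane of $\Z[i]$&2&$\sigma(\pi)\in[\pi/(4e),\pi/(2e))$\\\hline
$\Z[i]$ (Gramain's theorem)&2&$\pi/(2e)=0.577\ldots$\\\hline
\end{tabular}
\caption{Some special cases}
\label{table}
\end{table}

\begin{thebibliography}{99}
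\bibitem{Andre} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique, I, Ann. of Math. 151 (2000), 705--740.
\bibitem{BO} B.~Berndtsson and J.~Ortega-Cerd\`a, On interpolation and sampling in Hilbert spaces of analytic functions, J. Reine Angew. Math. 464 (1995), 109--128.
\bibitem{BG} J.-P.~B\'ezivin and F.~Gramain, Solutions enti\`eres d'un syst\`eme d'\'equations aux diff\'erences, Ann. Inst. Fourier 43 (1993), 791--814.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BZ} P.~Bundschuh and W.~Zudilin, On theorems of Gelfond and Selberg concerning integral-valued entire functions, J. Approx. Theory 130 (2004).
\bibitem{Chud} D.~V.~Chudnovsky and G.~V.~Chudnovsky, Applications of Pad\'e approximations to diophantine inequalities in values of $G$-functions, Lecture Notes in Math. 1135, Springer, 1985, 9--51.
\bibitem{Fukasawa} S.~Fukasawa, \"Uber ganzwertige ganze Funktionen, T\^ohoku Math. J. 27 (1926), 41--52.
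\bibitem{Gelfond} A.~O.~Gelfond, Sur les propri\'et\'es arithm\'etiques des fonctions enti\`eres, T\^ohoku Math. J. 30 (1929), 280--285.
\bibitem{Gramain} F.~Gramain, Sur le th\'eor\`eme de Fukasawa--Gel'fond, Invent. Math. 63 (1981), 495--506.
\bibitem{Gruman} L.~Gruman, Propri\'et\'es arithm\'etiques des fonctions enti\`eres, Bull. Soc. Math. France 108 (1980), 421--440.
\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{H2} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IH\'ES 39 (1970), 175--232.
\bibitem{Masser} D.~W.~Masser, Sur les fonctions enti\`eres \`a valeurs enti\`eres, C. R. Acad. Sci. Paris S\'er. A 291 (1980), 1--4.
\bibitem{Pisot} Ch.~Pisot, \"Uber ganzwertige ganze Funktionen, Jahresber. Deutsch. Math.-Verein. 52 (1942), 95--102.
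\bibitem{Polya} G.~P\'olya, \"Uber ganzwertige ganze Funktionen, Rend. Circ. Mat. Palermo 40 (1915), 1--16.
\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.
\bibitem{Wald} M.~Waldschmidt, Integer-valued functions, Hurwitz functions and related topics: a survey, arXiv:2002.01223.
\bibitem{Welter} M.~Welter, A new class of integer-valued entire functions, J. Reine Angew. Math. 583 (2005), 175--192.
\end{thebibliography}

\end{document}
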